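\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\vB}{\mathcal B}
\newcommand{\vJ}{\mathcal J}
\newcommand{\vK}{\mathcal K}
\newcommand{\vR}{\mathcal R}
\newcommand{\DT}{D_{\rm T}}
\newcommand{\DR}{D_{\rm R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A body in an active gas]{Long-time tails and long-range forces for a body in an active gas in $\bR^d$, $d\ge2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Active Brownian particles, run-and-tumble particles, nonequilibrium steady state, long-time tails, threshold spectral analysis}

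\begin{abstract}
We study independent active Brownian or run-and-tumble particles around a fixed body in $\bR^d$, $d\ge2$. The body is a hard obstacle or a non-trapping force field of any strength, and translational noise may be absent. We construct the steady state and show that the semigroup is asymptotic to $(4\pi Dt)^{-d/2}$ times this state. We deduce the tails $t^{-d/2}$ and $t^{-d/2-1}$ of the force autocorrelation, and the $t\log t$ law in the plane, conjectured by Granek, Kafri and Tailleur. We also prove the dipole law for the density and the non-reciprocal law of interaction between two bodies, both derived formally by Baek, Solon, Xu, Nikola and Kafri. In dimensions two and three, the leading coefficients do not vanish for generic weak potentials.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a gas of independent self-propelled particles around a fixed body in $\bR^d$, $d\ge2$. A particle has a position $x_t$ and an orientation $\theta_t\in\Sigma=\mathbb S^{d-1}$. Let $\sigma$ be the uniform probability on $\Sigma$. The orientation is the Markov process with generator
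\[
Qg=\DR\Delta_\Sigma g+\alpha(\sigma(g)-g),\qquad \DR,\alpha\ge0,\quad \DR+\alpha>0.
\]
Active Brownian particles have $\alpha=0$, and run-and-tumble particles have $\DR=0$. The position obeys
\begin{equation}\label{motion}
x_t=x_0+Y_t+J_t,\qquad Y_t=\int_0^t\theta_s\,ds+\sqrt{2\DT}\,B_t,\qquad \DT\ge0,
\end{equation}
where $B$ is an independent Brownian motion and $J_t$ is the impulse received from the body. We allow two kinds of bodies.

\begin{itemize}
\item A \emph{soft body} is a compactly supported Lipschitz force field $F$, for instance $F=-\nabla V$. Here $J_t=\int_0^tF(x_s)\,ds$ and the state space is $Z=\bR^d\times\Sigma$.
\item A \emph{hard body} is a smooth bounded open set $\mathcal O$ with connected exterior. Here $Z=(\bR^d\setminus\mathcal O)\times\Sigma$, and $J$ is the normal reflection term of the Skorokhod problem. If $\DT=0$, the particle slides along the wall.
\end{itemize}
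Write $X_t=(x_t,\theta_t)$ and $S(t)f(z)=\bE_zf(X_t)$. We fix $R$ such that the body has its closure or support in $\{|x|<R\}$. Our only assumption is that it does not trap:
\begin{equation}\label{NT}
\bP_z\Big(\sup_{t\ge0}|x_t|>R\Big)>0\qquad\text{for every }z\in Z.
\end{equation}
This holds for every hard body, and for a soft body if $\DT>0$ or $\sup|F|<1$; see Section 2. Without \eqref{NT} the semigroup does not decay locally.

The dynamics has no detailed balance, and an asymmetric body can exert a mean force on the gas. Baek, Solon, Xu, Nikola and Kafri \cite{baek} argued that this force is the moment of a dipole in the stationary density. They inferred that distant bodies interact through power-law forces that violate the action--reaction principle. Their derivation takes the steady state for granted and uses a formal expansion of a moment hierarchy. It was extended to interacting particles, at the same level of rigor, in \cite{gbks}. A spherical obstacle is analyzed in \cite{apw}.

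Granek, Kafri and Tailleur \cite{gkt} studied the fluctuations of the force in dimension one, where the steady state is explicit. They found that the force autocorrelation and the friction kernel decay like $t^{-1/2}$ for an asymmetric body and like $t^{-3/2}$ for a symmetric one. They conjectured the rates $t^{-d/2}$ and $t^{-d/2-1}$ in dimension $d$, and left open the resulting $t\log t$ growth of the displacement variance in the plane. In their adiabatic setting, the displacement is proportional to the time integral of the force on a body held fixed. Related physical studies of probes in higher dimensions are \cite{sh,wcr}.

To our knowledge, none of these predictions has been proved for $d\ge2$. The closest mathematical results are local limit theorems for lattice walks modified at finitely many sites \cite{mz,gl}, and the large-time expansions of \cite{w,pwz} for the Kramers--Fokker--Planck equation, whose stationary state is the Maxwell--Boltzmann distribution.

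We need some notation. Set
\[
\kappa=(d-1)\DR+\alpha,\qquad \kappa_2=2d\DR+\alpha,\qquad D=\DT+\frac1{d\kappa},\qquad \gamma=\frac d2+1.
\]
Thus $-\kappa$ and $-\kappa_2$ are the eigenvalues of $Q$ on spherical harmonics of degree one and two. Let $L(t)=\log t$ if $d=2$ and $L(t)=1$ if $d\ge3$. Let $m=dx\,d\sigma$ and
\[
h=x+\frac\theta\kappa,\qquad h^*=x-\frac\theta\kappa,\qquad
\Psi_q(y)=\frac{q\cdot y}{D\,|\mathbb S^{d-1}|\,|y|^d}\quad(q\in\bR^d).
\]
With $\w x=(1+|x|^2)^{1/2}$, let $\vB^s$ be the space of Borel functions on $\bR^d\times\Sigma$ with $\|f\|_s=\sup\w x^s|f|<\infty$. We fix $N=2d+3$ and write $f^y(x,\theta)=f(x-y,\theta)$. Translates of measures and operators are denoted in the same way. All theorems assume \eqref{NT}.

\begin{theorem}\label{th1}
Up to a constant factor, there is exactly one nonzero $S(t)$-invariant measure $\mu$ on $Z$ with $\sup_y\mu(|x-y|\le1)<\infty$. It can be normalized so that the following holds for all $f\in\vB^N$, with errors bounded in terms of $\|f\|_N$.

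(a) For $t\ge2$ and $z\in Z$,
\begin{equation}\label{llt}
S(t)f(z)=(4\pi Dt)^{-d/2}\mu(f)+O\big(\w x^2t^{-\gamma}L(t)\big).
\end{equation}
Moreover a uniform gas relaxes to $\mu$, that is, $\int_ZS(t)f\,dm=\mu(f)+O(t^{-d/2})$.

(b) Let $p=\bE_\mu J_1$ be the mean force exerted by the body. As $|y|\to\infty$,
\begin{align*}
\mu(f^y)&=(1+\Psi_p(y))\,m(f)+O(|y|^{-d}),\\
\mu(f^y)&=m(h^*f)\cdot\nabla\Psi_p(y)+O(|y|^{-d-1})\qquad\text{if }m(f)=0.
\end{align*}
\end{theorem}

No continuity of $f$ is required, and $\mu$ may have a singular part. The choice $f=\theta\varphi(x)+\DT\nabla\varphi(x)$ in (b) shows that the particle current is $-D\nabla\Psi_p+O(|y|^{-d-1})$.

The stationary gas of density $\rho$ is the system of independent particles started from a Poisson process of intensity $\rho\mu$. Let $\vJ_t$ be the sum of their impulses, so that the body receives $-\vJ_t$. We measure the force autocorrelation by the matrix $C(n)=\operatorname{Cov}(\vJ_1,\vJ_{n+1}-\vJ_n)$, which makes sense for hard bodies too.

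\begin{theorem}\label{th2}
(a) As $n\to\infty$,
\[
C(n)=\rho\,(4\pi Dn)^{-d/2}\,p\otimes p+O(n^{-\gamma}L(n)).
\]
If $p=0$, then $n^{d/2+1}C(n)$ converges to the matrix \eqref{symlim}.

(b) If $d=2$, then
\[
\operatorname{Cov}(\vJ_n)=\frac{\rho}{2\pi D}\,p\otimes p\;n\log n+O(n),
\]
and $(\vJ_n-\rho np)/\sqrt{n\log n}$ converges in law to the centered Gaussian with covariance $\frac\rho{2\pi D}\,p\otimes p$.

(c) If a soft body is shifted by $b\in\bR^d$ at time $0$, the mean force that it exerts at time $t\ge2$ is
\[
\rho\,\mu^{-b}(S(t)F)=\rho p+\frac{\rho\,(p\cdot b)\,p}{dD}\,(4\pi Dt)^{-d/2}+O(t^{-\gamma}L(t)).
\]
The factor $L(t)$ can be omitted if $p=0$.
\end{theorem}

\begin{theorem}\label{th3}
Take two bodies of the same kind, with mean forces $p_1,p_2$ in isolation. Place the first at $0$ and the second at $y$, with $|y|$ large. The mean forces that they exert in the steady state of the pair satisfy
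\begin{align*}
p_1(y)&=(1-\Psi_{p_2}(y))\,p_1+O(|y|^{-d}),\\
p_2(y)&=(1+\Psi_{p_1}(y))\,p_2+O(|y|^{-d}).
\end{align*}
If $p_1=0$, then $p_1(y)=\mathsf R\,\nabla\Psi_{p_2}(y)+O(|y|^{-d-1})$, where $\mathsf R$ is the matrix \eqref{defR} of the first body.
\end{theorem}

If $p_1,p_2$ are linearly independent, the two corrections of order $|y|^{1-d}$ cancel only when $y$ is orthogonal to both. The last theorem shows that the exponents above are attained.

\begin{theorem}\label{th4}
Let $F=-\ep\nabla V$ with $V\in C_c^\infty(\bR^d;\bR)$.

(a) There is a continuous $\bR^d$-valued cubic form $c$ such that $p=\ep^3c(V)+O(\ep^4)$ as $\ep\to0$. Suppose that $2(d-1)\kappa\ne(d+2)\kappa_2$, which is always true for $d=2,3$. Then $c(V)\neq0$ on a dense open set of potentials. For such $V$, if $\DT>0$, then $p\ne0$ for all $\ep\in\bR$ outside a discrete set.

(b) If $V$ is even and $\ep$ is small, then $p=0$ and
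\[
\lim_{n\to\infty} n^{d/2+1}C(n)=\frac{\rho\,\ep^2}{2D(4\pi D)^{d/2}}\Big(\int V\,dx\Big)^2I+O(\ep^3).
\]
\end{theorem}

\begin{rmk}
Theorem \ref{th2} (a) and (c) give an asymptotic fluctuation--dissipation relation with effective temperature $dD$. The one-dimensional value in \cite{gkt} is $D$. As in the adiabatic setting of \cite{gkt}, the body does not move in response to the gas; we do not treat the coupled motion. Nor do we decide whether $p\neq0$ for a given hard body. A formal perturbative computation of $p$ is in \cite[Appendix E]{baek}.
\end{rmk}

The proofs rest on threshold analysis in the sense of Jensen and Kato \cite{jk}. We use the technique of \cite{w,pwz} for kinetic operators: separate one diffusive mode from the free resolvent, and invert the Lippmann--Schwinger operator at the threshold with no spectral hypothesis. In those papers the perturbation is relatively compact, and an energy identity excludes resonances. Here we have neither property. We compare the time-one kernels instead, and obtain invertibility from a stopping-time estimate based on \eqref{NT}. Since the difference of the kernels annihilates constants, the same expansion covers the recurrent dimension two. To return to the time variable we use a Wiener lemma, as in operator renewal theory \cite{sa,go}.

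Section 2 collects three preliminary lemmas. Section 3 treats the free motion, and Section 4 the threshold problem. Theorems \ref{th1} and \ref{th2} are proved in Section 5, Theorem \ref{th3} in Section 6 and Theorem \ref{th4} in Section 7.

\section{Preliminaries}

For every continuous path $Y$, equation \eqref{motion} has a unique solution, which depends continuously on $(x_0,Y)$ for locally uniform convergence. For soft bodies this follows from Gronwall's lemma. For hard bodies it is \cite[Theorem 4.1]{sai}.

Call a continuous path $y$ with $y_0=0$ \emph{admissible} if $\DT>0$ or if $y$ is $1$-Lipschitz. The path $Y$ is almost surely admissible. Conversely, for admissible $y$ and $t_0,\eta>0$,
\begin{equation}\label{tube}
\inf_{\theta_0}\bP\Big(\sup_{t\le t_0}|Y_t-y_t|<\eta\Big)>0.
\end{equation}
If $\DT>0$, this follows from the support theorem for $B$ and the Cameron--Martin formula. If $\DT=0$, approximate $y$ by a polygonal path of unit speed. With probability bounded below, the orientation reaches a given cap in a given short time and then stays near it for a prescribed time. This gives \eqref{tube}.

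For a hard body, or if $\DT>0$ or $\sup|F|<1$, a smooth curve leading out of the ball and traversed slowly solves \eqref{motion} with an admissible driving path. Hence \eqref{tube} implies \eqref{NT} in these cases.

Let $S_0(t)$ be the free semigroup, for which $J=0$, and put
\[
P=S(1),\qquad P_0=S_0(1),\qquad W=P-P_0.
\]
For a hard body we extend $P$ to $\bR^d\times\Sigma$ by sending every $z\notin Z$ to one fixed point with $|x|=R$. This does not affect the dynamics on $Z$. Functions on $Z$ are extended by zero. Note that $W1=0$. Since $Q\theta=-\kappa\theta$, we have
\begin{equation}\label{Wh}
P_0h=h,\qquad Wh(z)=\bar J(z):=\bE_zJ_1\quad(z\in Z).
\end{equation}

\begin{lemma}\label{local}
(a) With $Y^*=\sup_{t\le1}|Y_t|$, we have for $t\le1$
\begin{equation}\label{Jbound}
|x_t-x_0|\le2R+3Y^*,\qquad |J_t|\le(2R+4Y^*)\,\mathbf 1_{\{Y^*\ge|x_0|-R\}}.
\end{equation}
Consequently $P$ and $S(t)$, $t\le 1$, are bounded on each $\vB^s$, and $W:\vB^{-k}\to\vB^k$ is bounded for each $k\ge0$. These bounds depend on the body only through $R$.

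(b) For $r>0$, the time $\tau_r=\min\{n\in\mathbb N:|x_n|>r\}$ satisfies $\sup_z\bE_z\tau_r<\infty$.
\end{lemma}

\begin{proof}
(a) Before its first visit and after its last visit to $\{|x|\le R\}$ in $[0,t]$, the particle has the increments of $Y$. Between these two visits its displacement is at most $2R$. There is no visit if $Y^*<|x_0|-R$. This gives \eqref{Jbound}. The rest follows by driving the free and perturbed motions with the same $(Y,\theta)$, because $Y^*$ has Gaussian tails uniformly in $\theta_0$.

(b) Let $|x_0|\le r$. By \eqref{NT}, some admissible path drives $x_0$ into $\{|x|>R\}$. Continue it radially, so that $|x_n|>r+1$ at an integer time $n$. By continuity, $|x_n|>r$ for nearby starting points and driving paths. Compactness and \eqref{tube} give $n_0$ with $\inf_z\bP_z(\tau_r\le n_0)>0$, and the Markov property concludes the proof.
\end{proof}

\begin{lemma}\label{doeblin}
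There are $\delta\in(0,1)$ and a probability density $\varphi\in C_c^\infty(\bR^d)$ such that
\[
P_0f=Mf+\delta M'(\varphi*f).
\]
Here $M/(1-\delta)$ and $M'$ are translation-invariant Markov kernels whose steps have bounded moments of all orders, and the convolution is in $x$.
\end{lemma}

\begin{proof}
By rotation invariance, it suffices to show for one $\theta_0$ that the law of $(Y_1,\theta_1)$ dominates $\delta\varphi(y-y_0)\,dy\,\nu(d\theta)$, with $\varphi$ radial and $\nu$ a probability. This is clear if $\DT>0$, by conditioning on the orientation path.

Let $\DT=0<\DR$, and condition on the absence of tumbles. The generator is then $\DR\sum\Omega_{ik}^2+\theta\cdot\nabla_x$, where the $\Omega_{ik}$ are the rotation fields on $\Sigma$. The first brackets of these fields with $\theta\cdot\nabla_x$ span $\theta^\perp\cdot\nabla_x$, and the second brackets give $\theta\cdot\nabla_x$. By H\"ormander's theorem \cite{ho} the law has a smooth density, which is bounded below on some open set.

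Let $\DT=\DR=0$, and consider exactly two tumbles, at times $s<t$, to directions $\omega,\omega'$. Then $\theta_1=\omega'$ and $Y_1=s\theta_0+(t-s)\omega+(1-t)\omega'$. The Jacobian of $(t,\omega)\mapsto Y_1$ has modulus $(t-s)^{d-1}(1-\omega\cdot\omega')$. So $(s,t,\omega,\omega')\mapsto(Y_1,\theta_1)$ is a submersion on an open set, and the law dominates a multiple of $m$ on an open set.
\end{proof}

Let $\mathcal A$ be the class of sequences $(A_n)_{n\ge0}$ of bounded operators between two Banach spaces such that $n^\gamma A_n$ has a norm limit $A_\infty$. Write $A(\zeta)=\sum\zeta^nA_n$. The next lemma is of a classical type \cite{cnw,go}.

\begin{lemma}\label{wiener}
The class $\mathcal A$ is stable under convolution, and
\[
(AA')_\infty=A_\infty A'(1)+A(1)A'_\infty.
\]
If $A\in\mathcal A$ acts on one space and $A(\zeta)$ is invertible for all $|\zeta|\le1$, then the Taylor coefficients of $A(\zeta)^{-1}$ belong to $\mathcal A$.
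\end{lemma}

\begin{proof}
For the first statement, split the convolution at $n/2$ and use dominated convergence. The Bochner--Phillips theorem \cite{bp} says that a pointwise invertible, absolutely convergent Fourier series with values in a unital Banach algebra has an absolutely convergent inverse. Since $A(\zeta)^{-1}$ is holomorphic in the disc, its Taylor coefficients are summable. Truncating them, we get a polynomial $A'$ such that $E=1-A'A\in\mathcal A$ satisfies $\sum\|E_n\|\le\frac12$. Among $k$ indices with sum $n$, one is at least $n/k$. Hence $n^\gamma\|(E^k)_n\|\le Ck^{\gamma+1}2^{-k}$. By dominated convergence, $A^{-1}=\sum_kE^kA'$ is in $\mathcal A$.
\end{proof}

\section{Low-frequency expansions for the free motion}

\subsection{The diffusive mode}
The Fourier transform in $x$ turns $S_0(t)$ into the operators
\[
\widehat S_0(t,\xi)g(\theta)=\bE_\theta\big[e^{i\xi\cdot Y_t}g(\theta_t)\big]
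\]
on bounded Borel functions on $\Sigma$. Their generator is $Q+i\xi\cdot\theta-\DT|\xi|^2$, which is symmetric for the bilinear pairing $\sigma(gg')$. The symbol $\widehat P_0(\xi)=\widehat S_0(1,\xi)$ is entire, and all its derivatives are bounded on $\bR^d$. Lemma \ref{doeblin} gives
\begin{equation}\label{gap}
\|\widehat P_0(\xi)\|\le1-\delta+\delta|\widehat\varphi(\xi)|\le1-c\min(1,|\xi|^2).
\end{equation}

The operator $\widehat P_0(0)=e^Q$ dominates a multiple of $g\mapsto\sigma(g)$, so it has a spectral gap. For small $\xi$, therefore, $\widehat P_0(\xi)$ has a simple leading eigenvalue $e^{-\lambda(\xi)}$ with analytic projection $e_\xi\otimes\ell_\xi$. By symmetry $\lambda$ is real and radial. Perturbation theory for the generator gives
\[
\lambda=D|\xi|^2+O(|\xi|^4),\qquad e_\xi=1+\frac{i\xi\cdot\theta}\kappa+O(|\xi|^2),\qquad \ell_\xi(g)=\frac{\sigma(e_\xi g)}{\sigma(e_\xi^2)}.
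\]
Put $\Phi_\xi(z)=e^{i\xi\cdot x}e_\xi(\theta)$ and $\Lambda_\xi(f)=\ell_\xi(\widehat f(\xi))$. For $f\in\vB^N$, the function $\Lambda_\xi(f)$ is of class $C^{d+2}$ in $\xi$, and
\begin{equation}\label{taylor}
\Phi_\xi=1+i\xi\cdot h+O(|\xi|^2\w x^2),\qquad \Lambda_\xi(f)=m(f)-i\xi\cdot m(h^*f)+O(|\xi|^2).
\end{equation}
From $\Lambda_\xi(S_0(t)f)=e^{-t\lambda}\Lambda_\xi(f)$ we see that $m(f)$ and $m(h^*f)$ are invariant under $S_0(t)$.

Fix a smooth radial cutoff $\chi$ of small support, equal to $1$ near $0$. Write $d\varpi=(2\pi)^{-d}\chi(\xi)\,d\xi$.

\begin{prop}\label{rep}
For $f\in\vB^N$ and $n\ge0$,
\begin{equation}\label{P0n}
P_0^nf=\int e^{-n\lambda}\,\Phi_\xi\,\Lambda_\xi(f)\,d\varpi+\vR_nf,\qquad \|\vR_nf\|_{d+2}\le Ce^{-cn}\|f\|_N.
\end{equation}
\end{prop}

\begin{proof}
The norm of $M^n$ on $\vB^N$ is at most $C\w n^N(1-\delta)^n$. The operator $\vR_n-M^n$ has the symbol $\widehat P_0^n-\widehat M^n-\chi e^{-n\lambda}e_\xi\otimes\ell_\xi$. This symbol and its derivatives up to order $d+2$ are $O(e^{-cn}\w\xi^{-d-1})$. Near $\xi=0$ this follows from the spectral gap. Elsewhere it follows from \eqref{gap} and
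\[
\widehat P_0^n-\widehat M^n=\delta\widehat\varphi\sum_{k<n}\widehat P_0^k\,\widehat M'\,\widehat M^{n-1-k}.
\]
Fourier inversion and $d+2$ integrations by parts finish the proof.
\end{proof}

Let $G_0$ be the identity, and let $G_nf=P_0^nf-(4\pi Dn)^{-d/2}m(f)$ for $n\ge1$.

\begin{lemma}\label{freetime}
For $f\in\vB^N$ and $n\ge1$,
\[
\|P_0^nf\|_0\le Cn^{-d/2}\|f\|_N,\qquad \|G_nf\|_{-2}\le Cn^{-\gamma}\|f\|_N.
\]
The operators $n^\gamma G_n:\vB^N\to\vB^{-3}$ converge in norm to an operator $\Gamma$. If $m(f)=0$, then
\begin{gather}
\Gamma f=c_D\,h\cdot m(h^*f)+\text{\rm const},\qquad c_D=(4\pi D)^{-d/2}(2D)^{-1},\label{Gamma}\\
|P_0^nf(z)|\le Cn^{-(d+1)/2}\w{x/\sqrt n}^{-d-1}\|f\|_N.\label{meanzero}
\end{gather}
\end{lemma}

\begin{proof}
The first bound is immediate from \eqref{P0n}. Expand $\Phi_\xi\Lambda_\xi(f)$ to second order at $0$. The constant term contributes $m(f)$ times $(4\pi Dn)^{-d/2}+c'n^{-\gamma}+O(n^{-\gamma-1})$. The linear term integrates to zero. A quadratic term $\xi_i\xi_k$ contributes $c_D\delta_{ik}n^{-\gamma}+O(n^{-\gamma-1})$, and the remainder contributes $O(\w x^3n^{-\gamma-1/2})$. Stopping at first order gives the bound in $\vB^{-2}$.

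If $m(f)=0$, the only quadratic term depending on $z$ is $(\xi\cdot h)(\xi\cdot m(h^*f))$, whence \eqref{Gamma}. In this case the derivatives of order $k\le d+1$ of $\chi e^{-n\lambda}e_\xi\Lambda_\xi(f)$ have $L^1$ norm $O(n^{(k-d-1)/2})$, whence \eqref{meanzero}.
\end{proof}

\subsection{The Green operator}
The series $G(\zeta)=\sum\zeta^nG_n:\vB^N\to\vB^{-3}$ is norm continuous on $|\zeta|\le1$. We write $G=G(1)$.

A compactly supported function $a(\xi)$ is \emph{of order $k$} if $|\partial^ja|\le C|\xi|^{k-|j|}$ for $|j|\le d+2$. If $-d<k\le1$, its Fourier transform is $O(\w x^{-d-k})$. To see this, cut smoothly at $|\xi|=1/|x|$ and integrate the outer part by parts.

\begin{lemma}\label{green}
Let $|\zeta|=1$ and $f\in\vB^N$. Set $c_f=m(f)/(2\pi D)$ if $(d,\zeta)=(2,1)$, and $c_f=0$ otherwise. There is a function $u$, differing from $G(\zeta)f$ by a constant, such that
\[
(1-\zeta P_0)u=f,\qquad \big|u(z)+c_f\log\w x\big|\le C_\zeta\w x^{-1}\|f\|_N.
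\]
\end{lemma}

\begin{proof}
If $(d,\zeta)\ne(2,1)$, take the Abel sum of $\sum\zeta^nP_0^nf$. By \eqref{P0n} it equals
\[
u=\int\frac{\Phi_\xi\Lambda_\xi(f)}{1-\zeta e^{-\lambda}}\,d\varpi+\sum_n\zeta^n\vR_nf.
\]
The amplitude is of order $0$ if $\zeta\ne1$, and of order $-2$ if $\zeta=1$. Both claims follow.

If $(d,\zeta)=(2,1)$, then $(1-P_0)Gf=f$ because $P_0^nf\to0$. Up to a constant, $Gf$ equals
\[
\int e^{i\xi\cdot x}\Big(\frac{e_\xi\Lambda_\xi(f)}{1-e^{-\lambda}}-\frac{m(f)}{D|\xi|^2}\Big)d\varpi+\frac{m(f)}D\int\frac{e^{i\xi\cdot x}-1}{|\xi|^2}\,d\varpi+\sum_n\vR_nf.
\]
The first amplitude is of order $-1$. The second integral is, up to a constant, the convolution of $-\frac1{2\pi}\log|x|$ with a Schwartz function of integral one. It therefore equals $-\frac1{2\pi}\log\w x+\text{const}+O(\w x^{-1})$.
\end{proof}

\begin{lemma}\label{far}
Let $s$ be a signed measure with $s(1)=0$, and put $q=s(h)$. For $f\in\vB^N$ and $|y|\ge1$,
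\begin{align*}
s(Gf^y)&=m(f)\Psi_q(y)+O(|y|^{-d}),\\
s(Gf^y)&=m(h^*f)\cdot\nabla\Psi_q(y)+O(|y|^{-d-1})\qquad\text{if }m(f)=0.
\end{align*}
The implied constants are at most $C\|f\|_N\int\w x^Nd|s|$.
\end{lemma}

\begin{proof}
By \eqref{taylor}, $s(\Phi_\xi)=i\xi\cdot q+O(|\xi|^2)$. We may thus sum \eqref{P0n} under the integral:
\[
s(Gf^y)=\int e^{-i\xi\cdot y}\frac{s(\Phi_\xi)\Lambda_\xi(f)}{1-e^{-\lambda}}\,d\varpi+O(|y|^{-d-2}).
\]
The amplitude is $m(f)\,i\xi\cdot q/(D|\xi|^2)$ plus a function of order $0$. If $m(f)=0$, it is $-i\xi\cdot m(h^*f)\;i\xi\cdot q/(D|\xi|^2)$ plus a function of order $1$. Finally, $\int e^{-i\xi\cdot y}\,i\xi\cdot q\,(D|\xi|^2)^{-1}d\varpi$ differs from $\Psi_q(y)$, on $|y|\ge1$, by a function that decays rapidly with all its derivatives.
\end{proof}

\section{Resolvent expansions in the presence of the body}

\subsection{Threshold spectral properties}
Since $W1=0$, we have $WP_0^n=WG_n$. By Lemmas \ref{local} and \ref{freetime}, these operators on $\vB^N$ form a sequence in $\mathcal A$ with limit $W\Gamma$. Put $K(\zeta)=WG(\zeta)$.

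\begin{theorem}\label{threshold}
The operator $1-\zeta K(\zeta)$ is invertible on $\vB^N$ for every $|\zeta|\le1$. The norm of $(1-K(1))^{-1}$ has a bound that depends on the body only through $R$ and upper bounds for the numbers $\sup_z\bE_z\tau_r$, $r>0$.
\end{theorem}

\begin{proof}
For $|\zeta|<1$ we have $K(\zeta)=W(1-\zeta P_0)^{-1}$, and the inverse is $1+\zeta W(1-\zeta P)^{-1}$. A norm limit of invertible operators is invertible if it is bounded below. It is thus enough to prove, for fixed $|\zeta|=1$, that
\begin{equation}\label{lower}
\|f\|_N\le C\|g\|_N,\qquad g=f-\zeta K(\zeta)f.
\end{equation}

Take $u$ from Lemma \ref{green}. Then $K(\zeta)f=Wu$, so that
\begin{equation}\label{fg}
(1-\zeta P)u=g,\qquad \|f\|_N\le\|g\|_N+C\|u\|_{-1}.
\end{equation}
By Lemma \ref{local},
\[
\bE_z\sup_n|x_{n\wedge\tau_r}|\le|x|+C\,\bE_z\tau_r\le|x|+C_r.
\]
Optional stopping therefore gives
\[
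u(z)=\bE_z\big[\zeta^{\tau_r}u(X_{\tau_r})\big]+\bE_z\sum_{n<\tau_r}\zeta^ng(X_n).
\]
Recall that $c_f=0$ unless $\zeta=1$. Since $|x_{\tau_r}|>r$, Lemma \ref{green} yields, for every $z$ and $r\ge2$,
\begin{equation}\label{stop}
\big|u(z)+c_f\,\bE_z\log\w{x_{\tau_r}}\big|\le Cr^{-1}\|f\|_N+C_r\|g\|_N.
\end{equation}
Apply \eqref{stop} at a point with $x=0$, where $|u|\le C\|f\|_N$. This gives
\[
|c_f|\log r\le C\|f\|_N+C_r\|g\|_N.
\]
Now apply \eqref{stop} with a second radius $r'$, and use $\bE_z\log\w{x_{\tau_{r'}}}\le C_{r'}\w x$. We obtain
\[
\|u\|_{-1}\le\Big(\frac C{r'}+\frac{C_{r'}}{\log r}\Big)\|f\|_N+C_{r,r'}\|g\|_N.
\]
Choose first $r'$ and then $r$ large. The term in $\|f\|_N$ is then absorbed in \eqref{fg}, which proves \eqref{lower}. The constants have the stated dependence.
\end{proof}

\subsection{Expansion of the resolvent}

\begin{theorem}\label{expansion}
Write $(1-\zeta K(\zeta))^{-1}=\sum\zeta^nT_n$ and $T=(1-K(1))^{-1}$. Then $(T_n)\in\mathcal A$, with $T_\infty=TW\Gamma T$, and
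\begin{equation}\label{conv}
P^nf=\sum_{k=0}^nP_0^{n-k}T_kf,\qquad f\in\vB^N.
\end{equation}
In particular $\|P^nf\|_0\le C\w n^{-d/2}\|f\|_N$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{wiener} and Theorem \ref{threshold}. The product rule in Lemma \ref{wiener} gives $(1-K(1))T_\infty=W\Gamma T$. Formula \eqref{conv} expresses the identity
\[
(1-\zeta P)^{-1}=(1-\zeta P_0)^{-1}(1-\zeta K(\zeta))^{-1},\qquad|\zeta|<1.
\]
The last bound follows from \eqref{conv} and Lemma \ref{freetime}.
\end{proof}

\section{Large-time behavior and the steady state}

If $|t_k|\le\w k^{-\gamma}$ and $n\ge2$, then splitting the sum at $k=n/2$ gives
\begin{equation}\label{sum}
\sum_{k<n}(n-k)^{-d/2}t_k=n^{-d/2}\sum_{k\ge0}t_k+O(n^{-\gamma}L(n)).
\end{equation}
We define the steady state by
\[
\mu(f)=m(Tf),\qquad f\in\vB^N.
\]

\begin{proof}[Proof of Theorem \ref{th1}]
By \eqref{conv},
\[
P^nf=\sum_{k\le n}G_{n-k}T_kf+\sum_{k<n}(4\pi D(n-k))^{-d/2}m(T_kf).
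\]
The first sum is $O(n^{-\gamma})$ in $\vB^{-2}$. Applying \eqref{sum} to the second proves \eqref{llt} for integer times.

For $z\in Z$, it follows that $\mu$ is the limit in weighted total variation of the measures $(4\pi Dn)^{d/2}P^n(z,\cdot)$. Hence $\mu$ is a positive measure carried by $Z$. For $0\le t\le1$, multiply $P^nS(t)f=S(t)P^nf$ by $(4\pi Dn)^{d/2}$ and let $n\to\infty$. This gives $\mu(S(t)f)=\mu(f)$, and \eqref{llt} extends to real times.

Since $m$ is $P_0$-invariant,
\[
m(P^nf)=\sum_{k\le n}m(T_kf)=\mu(f)+O(n^{-d/2}).
\]
The interior of a hard body contributes $O(n^{-d/2})$ to the left side. Replacing $f$ by $S(t)f$, $t\le1$, completes (a).

The identity $T(1-WG)=1$ reads
\begin{equation}\label{LS}
\mu(f)=m(f)+s(Gf),\qquad s=\mu W.
\end{equation}
The signed measure $s$ has moments of all orders by Lemma \ref{local}. It satisfies $s(1)=0$, and $s(h)=\mu(\bar J)=p$ by \eqref{Wh}. Lemma \ref{far} now gives (b). In particular $\mu\ne0$, and its mass on unit balls is bounded.

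Let $\mu'$ be any invariant measure with bounded mass on unit balls. Telescoping gives
\[
\mu'(f)-\mu'(P_0^nf)=\sum_{k<n}\mu'(WP_0^kf),
\]
and hence
\begin{equation}\label{limit}
\lim_{n\to\infty}\mu'(P_0^nf)=\mu'(T^{-1}f).
\end{equation}
If $m(f)=0$, the left side vanishes by \eqref{meanzero}. So $\mu'\circ T^{-1}$ is a multiple of $m$, and $\mu'$ is a multiple of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
(a) Define $\nu_i(g)=\bE_\mu[(J_1)_i\,g(X_1)]$. By \eqref{Jbound}, $\nu_i$ has moments of all orders and $\bar J\in\vB^N$. Also $\nu_i(1)=\mu(\bar J_i)=p_i$. Campbell's formula and the Markov property give
\[
C(n)_{il}=\rho\,\nu_i(P^{n-1}\bar J_l).
\]
The first claim follows from \eqref{llt}.

Let $p=0$. Then $\nu_i(P^nf)=\sum_k\nu_i(G_{n-k}T_kf)$, and Lemma \ref{wiener} gives
\[
n^\gamma\nu_i(P^nf)\longrightarrow\nu_i\big((1+GTW)\Gamma Tf\big).
\]
For $f=\bar J_l$ we have $m(Tf)=p_l=0$, so \eqref{Gamma} applies to $Tf$. Both $W$ and $\nu_i$ annihilate its constant term. With
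\begin{equation}\label{defR}
H_k=h_k+GTWh_k,\qquad \mathsf R_{lk}=m(h_k^*\,T\bar J_l),
\end{equation}
we conclude that
\begin{equation}\label{symlim}
\lim_{n\to\infty}n^\gamma C(n)_{il}=\rho\,c_D\sum_{k=1}^d\nu_i(H_k)\,\mathsf R_{lk}.
\end{equation}

(b) By stationarity,
\[
\operatorname{Cov}(\vJ_n)=nC(0)+\sum_{0<k<n}(n-k)\big(C(k)+C(k)^{\mathsf T}\big),
\]
so the covariance formula follows from (a).

Put $\Delta_k=|J_k-J_{k-1}|$. The functions $z\mapsto\bE_z\Delta_1^i$, $i=1,2,3$, belong to $\vB^N$. Conditioning successively and using the last bound of Theorem \ref{expansion}, we get
\[
\bE_\mu[\Delta_{k_1}\Delta_{k_2}\Delta_{k_3}]\le C\w{k_2-k_1}^{-1}\w{k_3-k_2}^{-1},\qquad k_1\le k_2\le k_3.
\]
Hence $\bE_\mu|J_n|^3\le Cn\log^2n=o((n\log n)^{3/2})$. The logarithm of the characteristic function of $\vJ_n-\rho np$ is
\[
\rho\,\bE_\mu\big[e^{i\eta\cdot J_n}-1-i\eta\cdot J_n\big]=-\tfrac12\eta\cdot\operatorname{Cov}(\vJ_n)\eta+O(|\eta|^3n\log^2n).
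\]
Replacing $\eta$ by $\eta/\sqrt{n\log n}$ proves the limit theorem.

(c) Let $\psi_n(f)=(\mu^{-b}-\mu)(P_0^nf)$. By \eqref{LS}, $\psi_n(f)=\sum_{l\ge n}(s^{-b}-s)(P_0^lf)$. So \eqref{P0n} gives
\[
\psi_n(f)=\int e^{-n\lambda}\,\frac{(e^{-i\xi\cdot b}-1)\,s(\Phi_\xi)\,\Lambda_\xi(f)}{1-e^{-\lambda}}\,d\varpi+O(e^{-cn}).
\]
The fraction is the sum of $m(f)(\xi\cdot b)(\xi\cdot p)/(D|\xi|^2)$, an odd function homogeneous of degree one, and $O(|\xi|^2)$. Averaging over directions,
\[
\psi_n(f)=\frac{p\cdot b}{dD}\,(4\pi Dn)^{-d/2}m(f)+O(n^{-\gamma}\|f\|_N).
\]
By \eqref{conv}, $(\mu^{-b}-\mu)(P^nf)=\sum_k\psi_{n-k}(T_kf)$. Apply \eqref{sum} with $f=S(t-n)F$ and $n=\lfloor t\rfloor$, noting that $\mu(f)=\mu(F)=p$. If $p=0$, both factors of the convolution are $O(n^{-\gamma})$, and no logarithm appears.
\end{proof}

\section{Long-range forces between two bodies}

\begin{proof}[Proof of Theorem \ref{th3}]
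For large $|y|$ the pair satisfies \eqref{NT}, since a path leaving one of the two balls of radius $R$ can be continued around both. Let $\mu_y$ be the steady state of the pair and $W_y$ its perturbation. In this proof, indices $1,2$ refer to the isolated bodies centered at the origin. Write $J=J^{(1)}+J^{(2)}$ for the impulses of the two bodies in the pair, so that $p_i(y)=\bE_{\mu_y}J^{(i)}_1$. Put $V_y=W_y-W_1-W_2^y$.

We claim that for every $k$, on the state space of the pair,
\begin{equation}\label{decouple}
|V_yf(z)|\le C_k|y|^{-k}\w x^{-k}\|f\|_{-k},\qquad
\big|\bE_zJ_1^{(1)}-\bar J_1(z)\big|\le C_k|y|^{-k}\w x^{-k}.
\end{equation}
Drive the free motion, the two one-body motions and the two-body motion by the same $(Y,\theta)$. Let $\varrho=\max(|x|,|x-y|)\ge|y|/2$. If $3Y^*<\varrho-3R$, then by \eqref{Jbound} no path reaches the farther body during $[0,1]$. This event contributes nothing to either left side, and its complement has probability at most $Ce^{-c\varrho^2}$.

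It remains to bound the moments of $J_1^{(i)}$ uniformly. Cut $[0,1]$ at each arrival in a ball different from the last one visited. On each piece only one body acts, and its impulse is at most $2R+8Y^*$. Each passage between the balls needs an increment of $Y$ of size $|y|-2R$. By the strong Markov property, the number of pieces has a uniform geometric tail for large $|y|$. The Cauchy--Schwarz inequality now gives \eqref{decouple}.

Let $a_1=\mu_y(\w x^{-N})$ and $a_2=\mu_y(\w{x-y}^{-N})$, both finite. Write \eqref{LS} for the pair and take $f=T_1g$. Since $(1-W_1G)T_1=1$,
\begin{equation}\label{pair}
\mu_y(g)=\mu_1(g)+(\mu_yW_2^y)(GT_1g)+O\big(a_1|y|^{-d-1}\|g\|_N\big).
\end{equation}
The measure $\mu_yW_2^y$ is the translate by $y$ of a measure of total mass zero, with $N$-th absolute moment at most $Ca_2$. Its value on $h$ is $q_2=\mu_y(\bar J_2^y)$. By Lemma \ref{far}, the middle term of \eqref{pair} equals
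\begin{equation}\label{middle}
\mu_1(g)\,\Psi_{q_2}(-y)+O\big(a_2|y|^{-d}\|g\|_N\big).
\end{equation}
Taking $g=\w x^{-N}$ gives $a_1\le C+C|y|^{1-d}(a_1+a_2)$, and the same bound holds for $a_2$. Hence $a_1+a_2\le C$ for large $|y|$.

Now take $g=\bar J_1$ and put $q_1=\mu_y(\bar J_1)$. We first get $q_1=p_1+O(|y|^{1-d})$, and by symmetry $q_2=p_2+O(|y|^{1-d})$. We may therefore replace $q_2$ by $p_2$ in \eqref{middle}, at the cost of $O(|y|^{2-2d})=O(|y|^{-d})$. By \eqref{decouple}, $p_1(y)-q_1=O(|y|^{-d-1})$. Since $\Psi$ is odd, this proves the formula for $p_1(y)$, and the formula for $p_2(y)$ follows by symmetry.

If $p_1=0$, then $m(T_1\bar J_1)=0$. The second part of Lemma \ref{far} replaces \eqref{middle} by $\mathsf R\nabla\Psi_{q_2}(-y)+O(|y|^{-d-1})$. Here $\nabla\Psi$ is even, and replacing $q_2$ by $p_2$ costs $O(|y|^{1-2d})=O(|y|^{-d-1})$.
\end{proof}

\section{Non-vanishing of the coefficients for weak potentials}

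Write $F=\ep U$ with $U=-\nabla V$, and let $\mathbf e$ be a unit vector. Suppose that $\sup|F|\le\frac12$. If $|x_0|\le r$ and $|Y_t-t\mathbf e|<1$ up to an integer time $n\ge4r+4$, then $|x_n|>r$. By \eqref{tube}, the bounds on $\bE_z\tau_r$ are uniform in $\ep$. Theorem \ref{threshold} then shows that $T$ and $\mu$ are bounded on $\vB^N$ uniformly for small $\ep$.

\begin{proof}[Proof of Theorem \ref{th4} (a)]
Let $\mathcal D$ be the class of compactly supported Borel functions that are smooth in $x$, with each $x$-derivative bounded. For $f\in\mathcal D$, differentiate $s\mapsto\bE_zf(x_0+Y_t+J_s,\theta_t)$ and use the Markov property at time $s$. This gives
\[
S(t)f-S_0(t)f=\ep\int_0^tS(s)\big(U\cdot\nabla S_0(t-s)f\big)\,ds.
\]
Integrate against $\mu$ and let $t=n\to\infty$. By \eqref{limit},
\begin{equation}\label{duhamel}
\mu(f)=m(f)+\ep\mu(\vK f),\qquad \vK f=U\cdot\int_0^\infty\nabla S_0(s)f\,ds.
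\end{equation}
The integral converges uniformly, because $\int_0^\infty\|\widehat S_0(s,\xi)\|\,ds\le C(1+|\xi|^{-2})$ by \eqref{gap}. For the same reason $\vK$ maps $\mathcal D$ into itself. With $A(\xi)=(-Q-i\xi\cdot\theta+\DT|\xi|^2)^{-1}$, we have
\[
\widehat{\vK f}(\xi)=(2\pi)^{-d}\int(\xi-\eta)\cdot\eta\;\widehat V(\xi-\eta)\,A(\eta)\widehat f(\eta)\,d\eta.
\]
Iterating \eqref{duhamel},
\[
p=\ep\mu(U)=\ep m(U)+\ep^2m(\vK U)+\ep^3m(\vK^2U)+O(\ep^4).
\]
Clearly $m(U)=0$. Also $m(\vK U)=0$, since $\sigma(A(\eta)1)$ is even and so the integrand is odd. Put $a(\xi)=|\xi|^2A(\xi)1$ and $\beta(\xi,\xi')=\sigma(a(\xi)a(\xi'))$. By the symmetry of $A$, the cubic form $c(V)=m(\vK^2U)$ equals
\[
\frac i{(2\pi)^{2d}}\iint\frac{(\xi_1\cdot\xi_2)\,\xi_1}{|\xi_1|^2}\,\beta(\xi_1,-\xi_3)\,\widehat V(\xi_1)\widehat V(\xi_2)\widehat V(\xi_3)\,d\xi_1d\xi_2,
\]
where $\xi_3=-\xi_1-\xi_2$.

The multiplier is polynomially bounded, and continuous where all $\xi_i\ne0$. Suppose that $c$ vanishes identically. By polarization and density in the Schwartz space, the sum of the multiplier over the six permutations of $(\xi_1,\xi_2,\xi_3)$ then vanishes at all such points. At $(k\mathbf e,k\mathbf e,-2k\mathbf e)$ this sum is
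\begin{equation}\label{symb}
4k\,\big[\beta(k\mathbf e,2k\mathbf e)-\beta(k\mathbf e,-k\mathbf e)\big]\,\mathbf e.
\end{equation}

We evaluate \eqref{symb} for small $k$. Let $\omega=\theta\cdot\mathbf e$. The function $a=a(k\mathbf e)$ is analytic near $k=0$ and solves $(-Q-ik\omega+\DT k^2)a=k^2$. Solving order by order,
\[
Da=1+\frac{ik\omega}\kappa+k^2\Big(b_0-\frac{\omega^2-1/d}{\kappa\kappa_2}\Big)+O(k^3)
\]
for some constant $b_0$. Pairing the equation with $1$ and with $\omega$ gives
\[
\DT\,\sigma(a)+\frac{\sigma(\omega^2a)}{\kappa+\DT k^2}=1.
\]
The coefficient of $k^2$ in this identity yields
\[
Db_0=\frac v{\kappa^2\kappa_2}+\frac{\DT}{d\kappa^2},\qquad v=\sigma(\omega^4)-\frac1{d^2}=\frac{2(d-1)}{d^2(d+2)}.
\]
Up to third-order terms, $D^2\beta(k\mathbf e,k'\mathbf e)=1-kk'/(d\kappa^2)+b_0(k^2+k'^2)$. So the bracket in \eqref{symb} is
\[
\frac{3k^2}{D^2}\Big(b_0-\frac1{d\kappa^2}\Big)+O(k^3)=\frac{3k^2\,\big[2(d-1)\kappa-(d+2)\kappa_2\big]}{D^3d^2(d+2)\,\kappa^3\kappa_2}+O(k^3).
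\]
Under our hypothesis this is nonzero for small $k\neq0$. For $d=2,3$ the hypothesis holds because $\kappa_2\ge\kappa$. Thus $c(V_0)\ne0$ for some $V_0$. For any $V$, the polynomial $t\mapsto c(V+tV_0)$ is then nonzero, so the open set $\{c\ne0\}$ is dense.

If $\DT>0$, Girsanov's formula gives
\[
Wf(z)=\bE_z^0\big[(e^{\ep\mathcal M-\ep^2[\mathcal M]/2}-1)f(X_1)\big],\qquad \mathcal M=(2\DT)^{-1/2}\int_0^1U(x_s)\cdot dB_s.
\]
Here $\bE^0$ refers to the free motion, and the quadratic variation $[\mathcal M]$ is bounded. Both $\mathcal M$ and $[\mathcal M]$ vanish unless $Y^*\ge|x|-R$. Hence $W:\vB^{-3}\to\vB^N$ is entire in $\ep$. By Theorem \ref{threshold}, $T$ is analytic on the whole real line, and so is $p=m(TWh)$. If $c(V)\neq0$, the zeros of $p$ are therefore isolated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4} (b)]
The reflection $(x,\theta)\mapsto(-x,-\theta)$ preserves the dynamics, and hence $\mu$. So $p=0$, and it remains to expand \eqref{symlim}.

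We have $|J_1|\le C|\ep|$, and $J_1=0$ unless $Y^*\ge|x_0|-R$. Therefore $\|Wu\|_N\le C|\ep|\,\|\nabla_xu\|_{-3}$. Since $T-1=TWG$ and $\nabla_xG=G\nabla_x$,
\begin{equation}\label{T1}
\|Tf-f\|_N\le C|\ep|\,\|\nabla_xf\|_N.
\end{equation}
Also $\bar J=\ep\int_0^1S_0(s)U\,ds+O(\ep^2)$ in $\vB^N$. By \eqref{T1} and the invariance of $m(h^*\,\cdot\,)$ under $S_0(s)$,
\[
\mathsf R_{lk}=\ep\,m(h_k^*U_l)+O(\ep^2)=\ep\,\delta_{lk}\int V\,dx+O(\ep^2).
\]
Next, $H_k-h_k=O(\ep)$ in $\vB^{-3}$. For $s\le1$, the conditional expectation of $h(X_1)$ given the past up to time $s$ is $h(X_s)+O(\ep)$. Stationarity and \eqref{T1} give
\[
\nu_i(H_k)=\ep\,\mu(U_ih_k)+O(\ep^2)=\ep\,\delta_{ik}\int V\,dx+O(\ep^2).
\]
Inserting these two expansions in \eqref{symlim} proves the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{apw} T. Arnoulx de Pirey, F. van Wijland, A run-and-tumble particle around a spherical obstacle: steady-state distribution far-from-equilibrium, arXiv:2303.00331.

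\bibitem{baek} Y. Baek, A. P. Solon, X. Xu, N. Nikola, Y. Kafri, Generic long-range interactions between passive bodies in an active fluid, Phys. Rev. Lett. 120 (2018), 058002; arXiv:1709.02281.

\bibitem{bp} S. Bochner, R. S. Phillips, Absolutely convergent Fourier expansions for non-commutative normed rings, Ann. of Math. 43 (1942), 409--418.

\bibitem{cnw} J. Chover, P. Ney, S. Wainger, Functions of probability measures, J. Analyse Math. 26 (1973), 255--302.

\bibitem{gl} G. Genovese, R. Luc\`a, Local central limit theorem for a random walk perturbed in one point, arXiv:1605.06227.

\bibitem{go} S. Gou\"ezel, Sharp polynomial estimates for the decay of correlations, Israel J. Math. 139 (2004), 29--65.

\bibitem{gbks} O. Granek, Y. Baek, Y. Kafri, A. P. Solon, Bodies in an interacting active fluid: far-field influence of a single body and interaction between two bodies, J. Stat. Mech. (2020), 063211.

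\bibitem{gkt} O. Granek, Y. Kafri, J. Tailleur, Anomalous transport of tracers in active baths, Phys. Rev. Lett. 129 (2022), 038001; arXiv:2108.11970.

\bibitem{ho} L. H\"ormander, Hypoelliptic second order differential equations, Acta Math. 119 (1967), 147--171.

\bibitem{jk} A. Jensen, T. Kato, Spectral properties of Schr\"odinger operators and time-decay of the wave functions, Duke Math. J. 46 (1979), 583--611.

\bibitem{mz} R. A. Minlos, E. A. Zhizhina, A local limit theorem for a nonhomogeneous random walk on the lattice, Theory Probab. Appl. 39 (1994).

\bibitem{pwz} X. Pan, X. P. Wang, L. Zhu, The Kramers-Fokker-Planck equation with a decaying potential in $\bR^n$, $n\ge4$, arXiv preprint, 2025.

\bibitem{sai} Y. Saisho, Stochastic differential equations for multi-dimensional domain with reflecting boundary, Probab. Theory Related Fields 74 (1987), 455--477.

\bibitem{sa} O. Sarig, Subexponential decay of correlations, Invent. Math. 150 (2002), 629--653.

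\bibitem{sh} A. Solon, J. M. Horowitz, On the Einstein relation between mobility and diffusion coefficient in an active bath, arXiv:2203.05459.

\bibitem{w} X. P. Wang, Large-time asymptotics of solutions to the Kramers-Fokker-Planck equation with a short-range potential, Comm. Math. Phys. 336 (2015), 1435--1471.

\bibitem{wcr} C.-U. Woo, J. Choi, H. Rieger, Probe dynamics in active baths via trajectory-response relations, arXiv:2611.15518.

\end{thebibliography}

\end{document}
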